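\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\sN}{\mathcal{N}}
\newcommand{\collar}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\thick}{X_g^{\mathrm{thick}}}
\newcommand{\thin}{X_g^{\mathrm{thin}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of eigenfunctions and multiplicity]{Zeros of eigenfunctions and the multiplicity of the first eigenvalue of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

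\begin{abstract}
He, Wu and Zhang bounded the multiplicity of the first nonzero Laplace eigenvalue of a closed hyperbolic surface in terms of its genus and its number of short closed geodesics. We give a short, self-contained proof of a sharper form of their bound. The proof shows directly that a normalized first eigenfunction with a zero near every point is uniformly small on the thick part of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, connected, orientable hyperbolic surface $X_g$ of genus $g\ge2$, with nonnegative Laplacian $\Delta$. We write $\lambda_1$ for the smallest positive eigenvalue of $\Delta$, $E(\lambda_1)$ for its real eigenspace, and $m(\lambda_1)=\dim E(\lambda_1)$ for its multiplicity. Given $\epsilon>0$, let $\sN_\epsilon$ be the set of simple closed geodesics of $X_g$ shorter than $2\epsilon$, and let $N_\epsilon$ be their number. Our purpose is to give a simple proof of the main theorem of He--Wu--Zhang.

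\begin{theorem}[{\cite[Theorem 1.1]{HWZ}}]\label{thm:1}
There is a universal constant $K\ge1$ such that, for every $X_g$ and every $\epsilon\in(0,1)$,
\[
m(\lambda_1)\le\frac{K}{\epsilon^2}\cdot\frac{g}{\log\log\left(\frac{10g}{N_\epsilon+1}\right)}
\]
whenever the iterated logarithm is positive.
\end{theorem}

We obtain it from the following estimate, in which the short geodesics contribute only an additive term.

\begin{theorem}\label{thm:2}
There is a universal constant $K'\ge1$ such that, for every $X_g$ and every $\epsilon\in(0,1)$,
\[
m(\lambda_1)\le 2N_\epsilon+\frac{K'}{\epsilon^2}\cdot\frac{g}{\log\log(10g)}.
\]
\end{theorem}

\begin{remark*}
\begin{enumerate}
\item The positivity condition in Theorem \ref{thm:1} is implicit in \cite{HWZ}: without it the right side is negative or undefined. It always holds for $\epsilon\le\arcsinh1$, since then $N_\epsilon\le3g-3$.
\item If $\epsilon$ is fixed and $N_\epsilon$ has order $g/\log\log g$, then Theorem \ref{thm:2} gives a bound of order $g/\log\log g$, while Theorem \ref{thm:1} gives one of order $g/\log\log\log\log g$.
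\item The paper \cite{HWZ} contains a second, independent theorem on eigenvalues below $1/4$, which we do not treat.
\end{enumerate}
\end{remark*}

The idea is to apply the operator $T=e^{\lambda_1-\Delta}$ to the positive part $f_+$ of an eigenfunction $f\in E(\lambda_1)$. Since $T$ fixes $f$, the functions $T^nf_+$ and $T^nf_-$ agree at every zero of $f$. If each point of $X_g$ is near a zero, this and a Harnack inequality force $T^nf_+$ to grow exponentially, starting from $f_+$. But $T$ expands only the constant functions, so $T^nf_+$ stays bounded on the thick part for $n$ up to a multiple of $\log g$. Hence $f$ is small there, and a space of such functions has small dimension.

\subsection*{Related works}
Cheng \cite{Cheng} bounded the multiplicity by a quadratic function of $g$, and Besson \cite{Besson} by a linear one. S\'evennec \cite{Sev} obtained $2g+3$, and Fortier Bourque--Petri \cite{BP} obtained $2g-1$ for hyperbolic surfaces of large genus. A conjecture of Colin de Verdi\`ere \cite{CdV} predicts the order $\sqrt g$, which is attained by the examples in \cite{CCdV}. Its exact form fails in some small genera \cite{BGPP}, and the true order of growth is unknown.

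The closest works to ours are \cite{JTYZZ,LM,HWZ}. Jiang--Tidor--Yao--Zhang--Zhao \cite{JTYZZ} proved that the second eigenvalue of a connected graph of bounded degree on $n$ vertices has multiplicity $O(n/\log\log n)$. They delete a net and estimate a trace through the spectral radii of balls. Letrouit--Machado \cite{LM} carried this over to surfaces with injectivity radius bounded below. They compress the heat operator by a projection built from Voronoi cells, localize it with cutoffs, and estimate its trace. He--Wu--Zhang \cite{HWZ} combined that analysis with a study of Fourier modes in collars.

Several of our ingredients come from these papers. The use of a net at scale $\log\log g$, and the gain from travelling to the net and back, are due to \cite{JTYZZ}; see Lemma 4.3 there. The use of the heat semigroup, and of the interaction between positive and negative parts, goes back to \cite{LM}, where it is applied to the top eigenvector of a localized operator. Removing the low Fourier modes in each collar is the idea of \cite[Section 3]{HWZ}, and we count net points as in \cite{LM,HWZ}. What is new is the pointwise inequality of Lemma \ref{lem:growth} for the eigenfunction itself. It replaces the compressed operator, the cutoffs, the local spectral radii, the exceptional sets and the trace estimate. It also holds in the thin part, so a neighborhood of the collars needs no separate treatment.

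We use no result of \cite{JTYZZ,LM,HWZ}. Beyond textbook analysis, we need only the Collar Lemma, the formula for the heat kernel of the hyperbolic plane, and the Yang--Yau inequality $\lambda_1\area(X_g)\le8\pi(g+1)$ \cite{YY}. As $\area(X_g)=4\pi(g-1)$, the last of these gives
\begin{equation}\label{eq:six}
\lambda_1\le6.
\end{equation}

\subsection*{Notations}
We write $a\ll b$ if $a\le Cb$ for a constant $C$ independent of all parameters. The norm of $L^2(X_g)$ is $\|\cdot\|$, the open ball of radius $r$ about $x$ is $B(x,r)$, and $f_\pm=\max\{\pm f,0\}$. Until the final two paragraphs of Section \ref{sec:proof} we assume $0<\epsilon\le1/2$.

\subsection*{Plan of the paper}
Section \ref{sec:thin} selects a subspace of eigenfunctions with zeros near every point. Section \ref{sec:growth} bounds $T^nf_+$ from below and from above. Section \ref{sec:proof} compares the two bounds.

\section{The thin part and a subspace of eigenfunctions}\label{sec:thin}

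We use the Collar Lemma in the following form \cite[Theorems 4.1.1 and 4.1.6]{Buser}. There are at most $3g-3$ simple closed geodesics $\gamma$ of length $\ell\le2\arcsinh1$. They have pairwise disjoint collars $\collar(\gamma)$, isometric to $[-w,w]\times\R/\Z$ with the metric
\[
\mathrm d\rho^2+\ell^2\cosh^2\!\rho\dif t^2,\qquad\text{where }\sinh w\cdot\sinh(\ell/2)=1.
\]
The injectivity radius is at least $\ell/2$ on $\collar(\gamma)$, and exceeds $\arcsinh1$ outside all these collars.

Put $\thin=\bigcup_{\gamma\in\sN_\epsilon}\collar(\gamma)$ and $\thick=X_g\setminus\thin$. Then $\inj\ge\epsilon$ on $\thick$, so
\begin{equation}\label{eq:ball}
\area B(x,\epsilon)\ge\pi\epsilon^2\qquad(x\in\thick).
\end{equation}
The thin part is foliated by the circles $\{\rho=\mathrm{const}\}$. Since $\ell<1$ for $\gamma\in\sN_\epsilon$, each circle has length at most
\[
\ell\cosh w=\big(\ell^2+\ell^2/\sinh^2(\ell/2)\big)^{1/2}\le\sqrt5.
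\]

\begin{lemma}\label{lem:subspace}
For every integer $r\ge2$ there is a subspace $S\subset E(\lambda_1)$ of codimension at most $2N_\epsilon+1+4g/(\epsilon^2r)$ such that every $f\in S$ has the following properties.
\begin{enumerate}
\item Each point of $X_g$ is within distance $2r$ of a zero of $f$.
\item $\int_{X_g}f^2\le5\int_{\thick}f^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the points at distance at least $r$ from $\thin$ (all points, if $\thin=\emptyset$), choose a maximal set $Z$ with mutual distances at least $2r$. The balls $B(z,r)$, $z\in Z$, are disjoint and lie in $\thick$. If $\#Z\ge2$, take a shortest geodesic from $z\in Z$ to another point of $Z$, and mark its points at distance $0,1,\dots,r-1$ from $z$. The $\epsilon$-balls about the marked points are disjoint and lie in $B(z,r)$, so $\area B(z,r)\ge\pi\epsilon^2r$ by \eqref{eq:ball}. In all cases, then, $\#Z\le1+4g/(\epsilon^2r)$.

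For $f\in E(\lambda_1)$ and $\gamma\in\sN_\epsilon$, the mean $a_\gamma(\rho)=\int_0^1f(\rho,t)\dif t$ solves
\[
a_\gamma''+\tanh\rho\cdot a_\gamma'+\lambda_1a_\gamma=0.
\]
Define $S$ by the linear conditions $f|_Z=0$ and $a_\gamma(0)=a_\gamma'(0)=0$ for all $\gamma\in\sN_\epsilon$. Its codimension is at most $\#Z+2N_\epsilon$. Each $f\in S$ has $a_\gamma\equiv0$, that is, mean zero on every circle of the thin part.

In particular $f$ vanishes somewhere on every circle. So a point at distance less than $r$ from $\thin$ is within $r+\sqrt5/2\le2r$ of a zero. Any other point is within $2r$ of $Z$, by maximality. This proves (1).

Finally, apply Wirtinger's inequality on each circle and integrate in $\rho$. With \eqref{eq:six} this gives
\[
\int_{\thin}f^2\le\frac5{4\pi^2}\int_{\thin}|\nabla f|^2\le\frac{5\lambda_1}{4\pi^2}\int_{X_g}f^2\le\frac45\int_{X_g}f^2,
\]
which is (2).
\end{proof}

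\section{Growth of the positive part of an eigenfunction}\label{sec:growth}

Let $T=e^{\lambda_1}e^{-\Delta}$, acting on continuous functions. This operator preserves pointwise inequalities, fixes $E(\lambda_1)$, and multiplies constants by $e^{\lambda_1}$. It maps the space of functions of mean zero to itself without increasing the $L^2$-norm.

Let $k_t$ be the heat kernel of the hyperbolic plane $\HH$, viewed as a function of the distance $d$. If tildes denote lifts to $\HH$, then
\begin{equation}\label{eq:lift}
e^{-t\Delta}u(x)=\int_\HH k_t\big(d(\tilde x,y)\big)\,\tilde u(y)\dif y,
\end{equation}
and for a constant $c>0$ one has
\[
k_1(\rho)=c\int_\rho^\infty\frac{se^{-s^2/4}\dif s}{\sqrt{\cosh s-\cosh\rho}}
=c\int_0^\infty\frac{se^{-s^2/4}}{\sinh s}\,\frac{\mathrm dv}{\sqrt v},\qquad\cosh s=\cosh\rho+v;
\]
see \cite[Chapter 7]{Buser}. The last expression shows that $k_1$ is finite, positive and decreasing on $[0,\infty)$.

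The first lemma is a weak form of the parabolic Harnack inequality of Li--Yau \cite{LY}. We include a direct proof.

\begin{lemma}\label{lem:harnack}
There is a universal integer $H\ge2$ with the following property. If $u\ge0$ is continuous, $R\ge1$ is an integer and $\dist(x,z)\le R$, then
\[
Tu(z)\le H^R\,T^{R+1}u(x).
\]
\end{lemma}

\begin{proof}
Let $x,y,z\in\HH$ with $d(x,z)\le1$, and put $\rho=d(z,y)$. Let $D$ be the unit disc centered at the point of the segment $[z,y]$ at distance $\min\{1,\rho\}$ from $z$. Every $p\in D$ satisfies $d(x,p)\le3$ and $d(p,y)\le\max\{1,\rho\}$. By the semigroup law and the monotonicity of $k_1$,
\begin{align*}
k_2\big(d(x,y)\big)&\ge\int_Dk_1\big(d(x,p)\big)\,k_1\big(d(p,y)\big)\dif p\\
&\ge\pi k_1(3)\,k_1(\max\{1,\rho\})\ge\frac{\pi k_1(3)k_1(1)}{k_1(0)}\,k_1\big(d(z,y)\big).
\end{align*}
In view of \eqref{eq:lift} and $e^{\lambda_1}\ge1$, this proves the case $R=1$. In general, join $z$ to $x$ by $R$ steps of length at most $1$, and apply that case to $u,Tu,\dots,T^{R-1}u$ in turn.
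\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:growth}
Let $f\in E(\lambda_1)$ and let $R\ge1$ be an integer. If each point of $X_g$ is within distance $R$ of a zero of $f$, then
\[
T^{2R+1}f_+\ge(1+H^{-2R})f_+\qquad\text{on }X_g.
\]
\end{lemma}

\begin{proof}
The inequality is trivial where $f\le0$. Suppose $f(x)>0$, and let $z$ be a zero with $\dist(x,z)\le R$. For every $n$ we have $T^nf_+-T^nf_-=f$, so $T^nf_+(z)=T^nf_-(z)$. Applying Lemma \ref{lem:harnack} first to $T^Rf_-$ and then to $f_+$, we get
\begin{align*}
T^{2R+1}f_+(x)-f(x)=T^{2R+1}f_-(x)&\ge H^{-R}\,T^{R+1}f_-(z)\\
&=H^{-R}\,T^{R+1}f_+(z)\ge H^{-2R}\,Tf_+(x).
\end{align*}
Since $Tf_+\ge Tf=f$, the lemma follows.
\end{proof}

The opposing bound is where we use that no eigenvalue lies between $0$ and $\lambda_1$.

\begin{lemma}\label{lem:upper}
If $u$ is continuous, $\|u\|\le1$, $n\ge1$ and $x\in\thick$, then
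\[
|T^nu(x)|\ll\epsilon^{-1}+e^{6n}g^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $u=\bar u+h$, with $\bar u$ constant and $h$ of mean zero. Then $|\bar u|\le\area(X_g)^{-1/2}\le g^{-1/2}$, so $|T^n\bar u|\le e^{6n}g^{-1/2}$ by \eqref{eq:six}. The function $v=T^{n-1}h$ satisfies $\|v\|\le\|h\|\le1$. By Lemma \ref{lem:harnack},
\[
|T^nh(x)|\le T|v|(x)\le H\,T^2|v|(y)\qquad\text{for all }y\in B(x,\epsilon).
\]
Square this and integrate in $y$. By \eqref{eq:ball} and \eqref{eq:six},
\[
\pi\epsilon^2|T^nh(x)|^2\le H^2\big\|T^2|v|\big\|^2\le H^2e^{24}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $n(r)=(4r+1)\,rH^{4r}$. Let $r\ge2$ be the largest integer with $e^{12n(r)}\le g$, and take $r=2$ if there is none. In either case $e^{12n(r)}\ll g<e^{12n(r+1)}$. Since $\log n(r+1)\ll r$, we have
\begin{equation}\label{eq:r}
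e^{6n(r)}g^{-1/2}\ll1\qquad\text{and}\qquad\log\log(10g)\ll r.
\end{equation}
Let $S$ be the subspace given by Lemma \ref{lem:subspace}, and let $f\in S$ with $\|f\|=1$. We apply Lemma \ref{lem:growth} with $R=2r$ and iterate it $rH^{4r}$ times. By Bernoulli's inequality,
\[
T^{n(r)}f_+\ge(1+H^{-4r})^{rH^{4r}}f_+\ge rf_+.
\]
On $\thick$ the left side is $\ll\epsilon^{-1}$, by Lemma \ref{lem:upper} and \eqref{eq:r}. The same holds for $-f$, so
\begin{equation}\label{eq:sup}
|f(x)|\ll\frac1{\epsilon r}\qquad(x\in\thick,\ f\in S,\ \|f\|=1).
\end{equation}
If $\{f_i\}$ is an orthonormal basis of $S$, then $\sum_if_i(x)^2$ is the maximum of $f(x)^2$ over the unit ball of $S$. Hence Lemma \ref{lem:subspace}(2) and \eqref{eq:sup} give
\[
\dim S=\int_{X_g}\sum_if_i^2\le5\int_{\thick}\sum_if_i^2\ll\frac g{\epsilon^2r^2}.
\]
Adding the codimension of $S$ and using \eqref{eq:r}, we conclude that
\[
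m(\lambda_1)-2N_\epsilon\le1+\frac{4g}{\epsilon^2r}+\dim S\ll\frac g{\epsilon^2\log\log(10g)}.
\]

This proves the theorem for $\epsilon\le1/2$. For $1/2<\epsilon<1$, use the case $\epsilon=1/2$ together with $N_{1/2}\le N_\epsilon$, and multiply the constant by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $q=10g/(N_\epsilon+1)$, so that $0<\log\log q\le\min\{q,\log\log(10g)\}$. By Theorem \ref{thm:2},
\[
m(\lambda_1)\le\frac{20g}q+\frac{K'}{\epsilon^2}\cdot\frac g{\log\log(10g)}\le\frac{K'+20}{\epsilon^2}\cdot\frac g{\log\log q}.\qedhere
\]
\end{proof}

\end{document}
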